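\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{condition}[lemma]{Condition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nsub}[1]{\mathbf{NSub}(#1)}

\begin{document}
\title{A central series for Hall's criterion in semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~R.~A.~Gray extended P.~Hall's criterion for nilpotence from groups to a class of semi-abelian categories containing the algebraically coherent ones. We give a short proof of his theorem by writing down a central series. The length of the series is the best possible bound $cd+(c-1)(d-1)$, previously obtained by A.~G.~R.~Stewart for groups and by H.~Liu, X.~Xu and J.~Zhang for algebraically coherent semi-abelian categories. The proof also shows that one of Gray's three hypotheses, distributivity of commutators over joins, can be omitted.
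\end{abstract}

\section{Introduction}
Let $N$ be a normal subgroup of a group $E$, and suppose that $N$ and $E/[N,N]$ are nilpotent of classes $c\geq 1$ and $d\geq 1$. P.~Hall \cite{HALL:1958} proved that $E$ is then nilpotent of class at most $\frac{c(c+1)}{2}(d-1)+c$. A.~G.~R.~Stewart \cite{STEWART:1966} lowered this to $cd+(c-1)(d-1)$ and showed that no further improvement is possible. J.~R.~A.~Gray \cite[Theorem 3.4]{GRAY:2019} established the criterion, with Hall's bound, in every semi-abelian category satisfying Condition \ref{conditions} below. H.~Liu, X.~Xu and J.~Zhang \cite{LIU_XU_ZHANG:2019} then carried Stewart's argument over to Gray's framework.

Both categorical proofs expand iterated commutators by a Leibniz formula
\[
f^n(u\cdot v)\leq \bigvee_{i=0}^n f^i(u)\cdot f^{n-i}(v)
\]
and estimate its terms. In \cite{GRAY:2019} the formula is followed by two further inductions, one to pass from each term of the lower central series of $N$ to the next, and one to add up these steps. In \cite{LIU_XU_ZHANG:2019} it is combined with a second auxiliary result, on the commutator of two arbitrary terms of that series, in an induction which locates each exponent $i$ between two consecutive thresholds.

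The purpose of this note is to prove the theorem (Theorem \ref{theorem: main}) with neither auxiliary result and with no such analysis of exponents. Give $N$ weight $d$, and give
\[
[E,N],\quad [E,[E,N]],\quad\dots
\]
the weights $d+1,d+2,\dots$, stopping at $2d-1$. Call these $d$ subobjects \emph{letters}, and let weights add in commutators of letters. Commutation with $E$ raises the weight of one letter by $1$. A letter which would thereby reach weight $2d$ lies in $[N,N]$, so it can be replaced by two letters of weight $d$. Sorting commutators by weight therefore gives a central series. The series terminates because a commutator of weight greater than $c(2d-1)$ has more than $c$ letters, all contained in $N$. Lemma \ref{lemma: series} makes this precise, with one short induction for each of the two assertions.

The reduction to a semi-lattice with a derivation is Gray's, as is the use of inequality \eqref{equation: square} below. The bound is Stewart's, and the device of assigning weights to commutators goes back at least to Hall \cite{HALL:1934}. Our contribution is the proof by means of the series \eqref{equation: series}, and the resulting removal of the distributivity hypothesis (Proposition \ref{proposition: no distributivity}).

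\section{A series in Jacobi commutator semi-lattices}
This section contains the whole of the commutator calculation. We work with a slight weakening of the structure introduced in \cite{GRAY:2019}.

\begin{definition}\label{definition: jac}
A \emph{weak Jacobi commutator semi-lattice} is a join semi-lattice $(X,\leq)$ with a commutative binary operation $\cdot$ such that, for all $u,v,w$ in $X$:
\begin{enumerate}[(a)]
\item $u\cdot v\leq u$;
\item if $v\leq w$, then $u\cdot v\leq u\cdot w$;
\item $u\cdot(v\cdot w)\leq ((u\cdot v)\cdot w)\vee(v\cdot(u\cdot w))$.
\end{enumerate}
A \emph{derivation} of $X$ is a map $f:X\to X$ preserving binary joins (and hence the order) with $f(u\cdot v)\leq (f(u)\cdot v)\vee(u\cdot f(v))$ for all $u,v$ in $X$.
\end{definition}

Gray's Jacobi commutator semi-lattices are those in which $\cdot$ also distributes over binary joins. Taking $v=w=x$ in (c) and using commutativity gives
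\begin{equation}\label{equation: square}
(x\cdot x)\cdot u\leq x\cdot(x\cdot u).
\end{equation}

For the rest of the section, fix a weak Jacobi commutator semi-lattice $X$, a derivation $f$, an element $x$ with $f(x)\leq x$, and a positive integer $d$. Write $g(u)=x\cdot u$, and define $z_n$ recursively for $n\geq d$ by
\begin{equation}\label{equation: series}
z_n=
\begin{cases}
f^{n-d}(x) & \text{if } d\leq n<2d,\\[1ex]
\bigvee\{\,z_i\cdot z_j \mid i+j=n,\ d\leq i<2d,\ d\leq j\,\} & \text{if } n\geq 2d.
\end{cases}
\end{equation}
The joins here are finite and non-empty. Note that $z_d=x$ and $z_{2d}=x\cdot x$. Note also that $z_n\leq x$ for every $n$: for $n<2d$ because $f(x)\leq x$, and for $n\geq 2d$ because $z_i\cdot z_j\leq z_i$.

\begin{lemma}\label{lemma: series}
If $f^d(x)\leq x\cdot x$, then for all integers $n\geq d$ and $k\geq 0$:
\begin{enumerate}[(a)]
\item $f(z_n)\leq z_{n+1}$;
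\item $z_n\leq g^k(x)$ whenever $n>k(2d-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $z_i\cdot z_j\leq z_{i+j}$ whenever $d\leq i\leq 2d$ and $d\leq j$. For $i<2d$ this is the definition, and for $i=2d$ it follows from \eqref{equation: square}:
\[
z_{2d}\cdot z_j\leq z_d\cdot(z_d\cdot z_j)\leq z_d\cdot z_{d+j}\leq z_{2d+j}.
\]
Now use induction on $n$. For $n<2d-1$ the claim holds by definition, and for $n=2d-1$ it is the hypothesis. For $n\geq 2d$, each term $z_i\cdot z_j$ of $z_n$ has $i,j<n$ and $i+1\leq 2d$, so
\[
f(z_i\cdot z_j)\leq (z_{i+1}\cdot z_j)\vee(z_i\cdot z_{j+1})\leq z_{n+1}.
\]
Since $f$ preserves joins, $f(z_n)\leq z_{n+1}$.

(b) Use induction on $k$, the case $k=0$ having been noted above. If $k\geq 1$ and $n>k(2d-1)$, then $n\geq 2d$, and each term $z_i\cdot z_j$ of $z_n$ has $j=n-i>(k-1)(2d-1)$. Hence $z_i\cdot z_j\leq x\cdot g^{k-1}(x)=g^k(x)$.
\end{proof}

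\begin{proposition}\label{proposition: bound}
If $x\leq y$ and $f^d(y)\leq x\cdot x$, then for every positive integer $c$,
\[
f^{cd+(c-1)(d-1)}(y)\leq g^c(x).
\]
\end{proposition}
\begin{proof}
The lemma applies, since $f^d(x)\leq f^d(y)$. Put $t=(c-1)(2d-1)$, so that $d+t=cd+(c-1)(d-1)$ and $2d+t=c(2d-1)+1$. Then
\[
f^{d+t}(y)\leq f^t(z_{2d})\leq z_{2d+t}\leq g^c(x).\qedhere
\]
\end{proof}

\section{The main result}
We now apply Proposition \ref{proposition: bound} to normal subobjects, in the same way as \cite{GRAY:2019}.

Let $\C$ be a semi-abelian category \cite{JANELIDZE_MARKI_THOLEN:2002}. Morphisms $u:S\to C$ and $v:T\to C$ \emph{commute} \cite{HUQ:1968} when some morphism $S\times T\to C$ restricts to $u$ along $\langle 1,0\rangle$ and to $v$ along $\langle 0,1\rangle$. For subobjects $S$ and $T$ of $C$, the \emph{Huq commutator} $[S,T]_C$ is the least normal subobject $M$ of $C$ such that the composites $S\to C/M$ and $T\to C/M$ commute. Put $\gamma_C(S)=[C,S]_C$. The object $C$ is \emph{nilpotent of class at most $n$} when $\gamma_C^n(C)=0$.

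We use the following standard facts, valid in every semi-abelian category (see \cite{BORCEUX_BOURN:2004}). The normal subobjects of $C$ are closed under binary joins of subobjects, and so form a join semi-lattice $\nsub{C}$. Huq commutators exist, are symmetric and order preserving, and satisfy $[K,L]_C\leq K$ when $K$ is normal in $C$. Finally, if $p:E\to B$ is a regular epimorphism and $S,T\leq E$, then
\begin{equation}\label{equation: image}
p([S,T]_E)=[p(S),p(T)]_B
\end{equation}
(see \cite[Theorem 5.2]{GRAN_JANELIDZE_URSINI:2014}).

Gray's hypotheses on $\C$ are the following.
\begin{condition}\label{conditions}
For every object $C$ and all $K,L,M$ in $\nsub{C}$:
\begin{enumerate}[(a)]
\item $[K,L]_S=[K,L]_C$ for every subobject $S$ of $C$ containing $K$ and $L$;
\item $[K,L\vee M]_C=[K,L]_C\vee[K,M]_C$;
\item $[K,[L,M]_C]_C\leq[[K,L]_C,M]_C\vee[L,[K,M]_C]_C$.
\end{enumerate}
\end{condition}

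\begin{remark}
Every algebraically coherent semi-abelian category satisfies Condition \ref{conditions}, by Theorems 6.18, 6.27 and 7.1 of \cite{CIGOLI_GRAY_VAN_DER_LINDEN:2015}. An explicit derivation of (b) is given in \cite[Section 2]{GRAN_GRAY_VOLPE:2026}. Groups, rings, Lie algebras and crossed modules form such categories.
\end{remark}

\begin{theorem}\label{theorem: main}
Let $\C$ be a semi-abelian category satisfying Condition \ref{conditions}, for instance an algebraically coherent one. Let $p:E\to B$ be a regular epimorphism, and let $N$ be a normal subobject of $E$ with $\mathrm{Ker}(p)\leq[N,N]_N$. If $N$ and $B$ are nilpotent of class at most $c$ and $d$ respectively, where $c$ and $d$ are positive integers, then $E$ is nilpotent of class at most
\[
cd+(c-1)(d-1)\ \leq\ \frac{c(c+1)}{2}(d-1)+c.
\]
\end{theorem}
\begin{proof}
By Condition \ref{conditions} (c), $\nsub{E}$ with $K\cdot L=[K,L]_E$ is a weak Jacobi commutator semi-lattice. By (b) and (c), the map $f=[E,-]_E$ is a derivation, and $f(N)\leq N$. Put $g=[N,-]_E$. Repeated use of (a) gives $g^k(N)=\gamma_N^k(N)$ for all $k$. By \eqref{equation: image} we have $p(f^d(E))=\gamma_B^d(B)=0$, so
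\[
f^d(E)\leq\mathrm{Ker}(p)\leq[N,N]_N=N\cdot N.
\]
Proposition \ref{proposition: bound}, with $x=N$ and $y=E$, now gives
\[
\gamma_E^{cd+(c-1)(d-1)}(E)\leq g^c(N)=\gamma_N^c(N)=0.
\]
The second bound in the statement exceeds the first by $\frac12(c-1)(c-2)(d-1)$, which is non-negative.
\end{proof}

\begin{remark}
Taking $c$ and $d$ positive loses nothing. If $N=0$, then $E\cong B$ (and Hall's formula is not meant to be read with $c=0$). If $B=0$, then $E=N=[N,N]_N$, and nilpotence of $N$ forces $E=0$.
\end{remark}

This completes the proof of Gray's theorem. Condition \ref{conditions} (b) was used only to know that $[E,-]_E$ preserves joins. That is automatic, by the familiar way of adding central morphisms, and so we obtain the following supplement.

\begin{proposition}\label{proposition: no distributivity}
Theorem \ref{theorem: main} holds in every semi-abelian category satisfying Condition \ref{conditions} (a) and (c).
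\end{proposition}
\begin{proof}
Let $k:K\to E$ and $l:L\to E$ be normal subobjects, and put $M=[E,K]_E\vee[E,L]_E$. By monotonicity it suffices to show that $[E,K\vee L]_E\leq M$. We use \cite[Proposition 1.6.4]{BORCEUX_BOURN:2004}: if $e$ and $e'$ are regular epimorphisms and $ue$ commutes with $ve'$, then $u$ commutes with $v$.

The quotient $q:E\to Q=E/M$ commutes with $qk$ and with $ql$, and hence so does $1_Q$. Let $\varphi:Q\times K\to Q$ and $\psi:Q\times L\to Q$ witness this. Then
\[
\psi(\varphi\times 1_L):Q\times K\times L\to Q
\]
restricts to $1_Q$, $qk$ and $ql$ on the three factors. Precomposing it with the product of $q$ and the canonical morphism $K+L\to K\times L$ shows that $q$ commutes with the morphism $K+L\to Q$ induced by $qk$ and $ql$. Since $K+L\to K\vee L$ is a regular epimorphism, $q$ commutes with its own restriction to $K\vee L$. Thus $[E,K\vee L]_E\leq M$.
\end{proof}

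We close by writing out the series in a small case.
\begin{example}
Let $c=d=2$, and compute all commutators in $E$. The letters are $z_2=N$ and $z_3=[E,N]$, and the series continues
\[
z_4=[N,N],\qquad z_5=[N,z_3],\qquad z_6=[N,z_4]\vee[z_3,z_3],\qquad z_7=[N,z_5]\vee[z_3,z_4].
\]
Both terms of $z_7$ lie in $[N,[N,N]]=0$. Since $\gamma_E^2(E)\leq z_4$, three more commutations with $E$ give $\gamma_E^5(E)=0$. For groups, Stewart's examples \cite{STEWART:1966} show that class $5$ does occur.
\end{example}

\end{document}
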